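\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Computing sparse factors of high degree\\ of lacunary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized algorithm which finds the sparse irreducible factors of a multivariate lacunary integer polynomial, whatever their degree. It applies to every simple factor whose cofactor is sparse and whose Newton polytope is not a segment. The running time is polynomial in the number of variables, in the numbers of terms, and in the logarithms of the degree and of the coefficients. In particular, a product of two such irreducible polynomials can be factored in polynomial time. The algorithm is based on a connectivity theorem for the zeros of the input near a random point of the torus.
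\end{abstract}

\section{Introduction}

A polynomial $P=\sum_a c_aX^a\in\ZZ[X_1,\dots,X_n]$ is \emph{lacunary}, or \emph{supersparse}, when it is stored as the list of its nonzero terms with exponents in binary. We say that $P$ has \emph{size at most $\sigma$} if $n$, the number of terms, $\log_2\|P\|_1$ and $\log_2\deg P$ are all at most $\sigma$. The degree may thus be exponential in the size. Polynomial-time algorithms are known for integer roots~\cite{CKS99} and for factors of low degree, in one variable~\cite{Len99} and in several~\cite{KK05,KK06,AKS07}. Chattopadhyay, Grenet, Koiran, Portier and Strozecki~\cite{CGKPS} showed that truly bivariate multilinear factors can be found without heights, and Grenet~\cite{Gre16} extended this to all \emph{multidimensional} factors of low degree, those whose Newton polytope has dimension at least two. These algorithms cut the input at the gaps between its exponents until only pieces of low degree remain. Their cost is polynomial in the degree of the factor, so they cannot recover two lacunary polynomials from their product.

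One would like to bound the number of terms of the factors instead of their degree. This question is raised in~\cite{Gre16}, and its univariate form is Open Problem~7 of Roche's survey~\cite{Roc18}, where perfect roots~\cite{GR11} are the only sparse factors of high degree listed as efficiently computable. We answer it for multidimensional simple factors with a sparse cofactor. Given $P$ of size at most $\sigma$, we find in randomized time $\sigma^{O(1)}$ every factorization $P=GH$ in which $G$ is irreducible and multidimensional, $G\nmid H$, and $G$ and $H$ have size at most $\sigma$ (Theorem~\ref{thm:main}). The cofactor $H$ may be reducible, with factors of any kind. Nothing is assumed about the supports of $G$ and $H$, and their product may involve arbitrary cancellations. Complete factorization follows when all factors are multidimensional and all divisors are sparse (Corollary~\ref{cor:complete}). We do not settle the univariate case, nor the case of a dense cofactor.

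The algorithm looks at about $\Lambda$ zeros of $P$ on a random line, where $\Lambda$ is polynomial in $\sigma$. Those which belong to $G$ determine, with about $\Lambda$ bits of precision, a sparse polynomial from which $G$ can be recovered. We do not know which zeros these are, and $\Lambda$ unknowns are too many for this precision. Our main technical result (Theorem~\ref{thm:components}) says that the relevant zeros can be joined by short paths into $\Lambda/K$ classes, where $K$ is as large a polynomial as we like, up to a fixed polynomial factor. The precision then far exceeds the number of unknowns, and linear algebra yields the exponents exactly.

Several ingredients are classical. Grouping zeros by connectivity is used for dense polynomials in~\cite{BCGW93,SVW01}. Logarithmic derivatives linearize the choice of a factor in~\cite{Rup86,Gao03,vH02}. Exponents are recovered by a variant of Prony's method~\cite{BT88}, and our count of small singular values is L\"uck's~\cite{Luc94}.

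Sparse factors can be computed in time polynomial in the degree~\cite{KT90}; see~\cite{CS26,BKRS26} for recent deterministic results. When the number of terms and the coefficients are fixed, there are algorithms for irreducibility and gcds~\cite{FGS08} and structure theorems for bivariate factors~\cite{AS19}. The interpolation of supersparse fractions, which is related to our last step, is studied in~\cite{KN11}.

\section{Bound on the number of components}\label{sec:comp}

In this section $P\in\ZZ[X_1^{\pm1},\dots,X_n^{\pm1},Y]$ has at most $\sigma$ terms and $\|P\|_1\le2^\sigma$. Its terms have distinct degrees in $Y$, one of them is a constant, and $E=\deg_YP$ satisfies $\log E=\sigma^{O(1)}$. We write $\theta=Y\partial/\partial Y$. Fix an index $i$. For a polynomial $F$, let $\Delta(F)$ be the convex hull of the pairs of exponents of $X_i$ and $Y$ in its terms. We assume that $\Delta(P)$ has positive area.

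We choose linear coordinates $(\kappa,\lambda)$ on this plane. The form $\lambda$ is the exponent of $Y$ divided by $E$. The form $\kappa$ vanishes on the term of degree $E$, and $\max|\kappa|=1$ on $\Delta(P)$. Widths are measured in these coordinates. The polygon $\Delta(P)$ lies in $[-1,1]\times[0,1]$ and contains $(0,0)$, $(0,1)$ and a point with $|\kappa|=1$. Hence its width is at least $1/2$ in every direction.

Let $z$ be uniformly distributed on the unit torus of $\CC^{n+1}$. For $(u,v)\in\CC^2$, let $z(u,v)$ be the point obtained by changing the coordinates $X_i$ and $Y$ of $z$ so that each monomial is multiplied by $e^{\kappa u+\lambda v}$. We abbreviate $F(z(u,v))$ to $F(u,v)$. Thus
\[P(u,v)=\sum_a c_az^ae^{\kappa_au+\lambda_av},\qquad P_v=\theta P/E .\]
Let $\cC$ be the curve $P(u,v)=0$.

Put $\epsilon=1/(8\sigma^3)$. The \emph{tests} are $P_v$ and the nonzero polynomials $T$ such that $T$ is the sum of the terms of $P$ in some half-plane and $\Delta(T)$ has width less than $\epsilon$ in some direction. There are $O(\sigma^2)$ tests. An irreducible component of the hypersurface $P=0$ is \emph{admissible} if no test vanishes identically on it. A point of $\cC$ is \emph{admissible} if $z(u,v)$ lies on such a component. It is \emph{$b$-regular} if $|\re v|\le b$ and every test has modulus at least $e^{-b}$ there. Regular points are admissible.

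We take $\sigma$ large and $K=\sigma^{c_0}$ for a sufficiently large constant $c_0$, and we set
\[r=K^{20},\qquad R=K^{28},\qquad \Lambda=K^{30},\qquad B=K^{60}.\]
The notation $O^*(\cdot)$ hides a factor $\sigma^{O(1)}$ whose exponent does not depend on $c_0$. Such a factor is at most $K^{1/10}$. The letters $c$ and $C$ denote positive absolute constants. Finally, let
\[\cU=\{(u,v)\in\cC:\ |u|<r,\ |v|<2\Lambda,\ |P_v(u,v)|>e^{-B}\}.\]

\begin{theorem}\label{thm:components}
With probability at least $9/10$, the admissible points $(0,v)$ of $\cC$ with $|v|\le\Lambda$ are all $(B/2)$-regular, and they lie in $O^*(\Lambda/K)$ connected components of $\cU$.
\end{theorem}

The expected number of zeros of $P(0,\cdot)$ in this disc has order $\Lambda$, so the theorem gains a factor close to $K$. Admissibility is needed, since a binomial factor contributes parallel lines to $\cC$. The proof shows that this is essentially the only obstruction: a small component of $\cU$ contains an almost straight piece, and a test is exponentially small on such a piece.

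We begin with two counting lemmas.

\begin{lemma}\label{lem:zeros}
Fix $u$, and let $m(v)$ be the largest modulus of a term of $P(u,v)$. Then $P(u,\cdot)$ has $O(\rho)+O^*(1)$ zeros in any disc of radius $\rho$. If $v$ is at distance at least $c$ from all zeros, then $|P(u,v)|\ge e^{-O^*(1)}m(v)$.
\end{lemma}

\begin{proof}
The operator $\prod_{b\ne a}(\partial_v-\lambda_b)$ isolates the term of index $a$, multiplied by a number of modulus at least $E^{-\sigma}$. By Cauchy's inequalities, $|P(u,\cdot)|$ reaches $e^{-O^*(1)}m(v)$ within distance $1$ of $v$. It is at most $\sigma e^\rho m(v)$ within distance $\rho$. Jensen's formula gives the first claim. For the second, divide out the $O^*(1)$ zeros within distance $4$ of $v$ and apply Harnack's inequality.
\end{proof}

For $Z\subset\cU$, let $A_u(Z)$ and $A_v(Z)$ be the areas of its two projections, counted with multiplicity. Let $\psi=\log^-|P_v|/B$, where $\log^-x=\max(0,-\log x)$. The \emph{energy} of a function on a Riemann surface is the integral of its squared gradient.

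\begin{lemma}\label{lem:means}
\begin{enumerate}
\item Let $|\re u|\le1$ and $b\ge1$. The expected number of admissible points $(u,v)$ with $|\im v|\le2\Lambda$ which are not $b$-regular is $O^*(\Lambda/b)$.
\item The expectations of $A_u(\cU)$ and of $A_v(\cU\cap\{|\re v|<2R\})$ are $O(r^2\Lambda)$ and $O(rR\Lambda)$.
\item The expected energy of $\psi$ on $\cU$ is $O(r\Lambda/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $F$ be the product of the irreducible factors of $P$ over $\ZZ$ whose components are admissible. Let $v_1,\dots,v_d$, with $d\le E$, be the zeros of $F(u,\cdot)$ modulo $2\pi\sqrt{-1}\,E$. Rotating the last coordinate of $z$ translates the $v_j$ vertically and does not change the values of the tests at these zeros. By Markov's inequality, it is therefore enough to bound by $O^*(E)$ the means of $\sum_j|\re v_j|$ and of $\sum_j\log^-|T(u,v_j)|$, for each test $T$.

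As a polynomial in $e^{v/E}$, the function $P(u,v)$ has extreme coefficients of modulus at least $1$ and Mahler measure at most $2^\sigma e$. Hence $\sum|\re v_j|=O^*(E)$, and consequently $\sum\log^+|T(u,v_j)|=O^*(E)$. The product $\prod_jT(u,v_j)$ is the value of a Laurent polynomial in $X$, namely the resultant of $F$ and $T$ divided by a power of the leading coefficient of $F$. This Laurent polynomial is nonzero, and it has a common denominator of $O^*(E)$ bits. Let $\phi(t)$ be the mean of the logarithm of its modulus when $\re u=t$. The function $\phi$ is convex. Moreover $\phi(0)\ge-O^*(E)$, since a nonzero integer polynomial has Mahler measure at least $1$. Thus $\phi(t)\ge2\phi(0)-\phi(-t)\ge-O^*(E)$ for $|t|\le1$, which gives the bound.

2. The law of $\cC$ is invariant under imaginary translations. The function $P(u,\cdot)$ is periodic with frequencies in $[0,1]$, so its expected number of zeros with $|\im v|<2\Lambda$ is $O(\Lambda)$. Likewise, $P(\cdot,v)$ has on average $O(r)$ zeros with $|\im u|<r$. Integrate these bounds over $u$ and over $v$ respectively.

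3. Let $n(w)$ be the number of isolated solutions of $P_v=w$ in $\cU$. By a change of variables, the energy equals $B^{-2}\int n(w)|w|^{-2}\,dA(w)$, the integral being over $e^{-B}<|w|<1$. It suffices to show that $n(w)$ has mean $O(r\Lambda)$. Let $J$ be the absolute determinant of $(\kappa,\lambda)$. Fix the coordinates of $z$ other than $X_i$ and $Y$. By Bernstein's theorem~\cite{Ber75}, the system $P=\theta P-Ew=0$ has at most $4/J$ isolated solutions $(X_i,Y)$ in $(\CC^*)^2$. Each has on average $O(Jr\Lambda)$ preimages with $|\im u|<r$ and $|\im v|<2\Lambda$.
\end{proof}

Let $p=(0,v_0)$ be a $K$-regular point with $|v_0|\le\Lambda$. Define $\chi=\max(|v-v_0|/R,\psi)$ on $\cU$, and let $Z$ be the connected component of $p$ in $\{\chi<1\}$. Note that $|\re v|<2R$ on $Z$. Let $\Sigma$ be the rectangle $|\re u|\le1$, $|\im u|\le r/20$.

\begin{lemma}\label{lem:large}
Suppose that $\psi$ has energy at most $K^{-7}$ on $\cU$. Then $A_u(Z)\ge Kr^2$, or $A_v(Z)\ge KrR$, or at least a tenth of $\Sigma$ lies below points of $Z$ which are not $K$-regular.
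\end{lemma}

\begin{proof}
Assume that all three alternatives fail. Then $\chi$ has energy at most $A_v(Z)/R^2+K^{-7}\le2K^{-7}$ on $Z$. Near a $K$-regular point with $|\re u|\le1$, the derivatives of $P$ of order at most two are bounded by $e^{2K}$. Therefore no other point of the same fibre is within $e^{-4K}$ of it, and $\cC$ is a graph over a disc of radius $e^{-7K}$, along which $|P_v|\ge e^{-K}/2$ and $v$ varies by at most $1$.

\emph{Step 1: $Z$ has a well-defined number of sheets.} For $|u|<r$, let $\chi_j(u)$ be the $j$-th smallest value of $\chi$ on the fibre of $Z$ over $u$, or $1$ if the fibre has fewer than $j$ points. The projection to $u$ is a local isomorphism on $Z$, and it is proper on $Z\cap\{\chi\le t\}$ for each $t<1$. Hence $\min(\chi_j,t)$ is locally Lipschitz, and $\chi_j$ has energy at most $2K^{-7}$.

Trudinger's inequality~\cite{Tru67} states that a function $f$ with mean $\bar f$ and energy at most $\cE$ on a disc of radius $r$ satisfies $\int\exp(c|f-\bar f|^2/\cE)\le Cr^2$. So there is a set $\cN$ of area at most $e^{-cK^5}$ outside which $|\chi_j-\bar\chi_j|\le1/(20K)$ for all $j\le K$. The graph through $p$ shows that $\chi_1\le1/10$ at some point outside $\cN$. Since $A_u(Z)<Kr^2$, we also have $\chi_K=1$ at some point outside $\cN$. Consequently $\bar\chi_{m+1}-\bar\chi_m\ge0.8/K$ for some $m$ with $1\le m<K$. Put $\alpha=\bar\chi_m+0.1/K$. Over each $u\notin\cN$, exactly $m$ points of $Z$ have $\chi<\alpha$, and all others have $\chi>\alpha+1/(2K)$. We call the former the \emph{$m$ points over $u$}.

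\emph{Step 2: these sheets are almost holomorphic.} Let $\zeta$ be the function equal to $1$ below $\alpha$, to $0$ above $\alpha+1/(2K)$, and linear in between. With $w=(v-v_0)/R$, define $s_j(u)=\sum\zeta(\chi)w^j$ for $1\le j\le m$, the sum being over the fibre of $Z$. The function $s_j$ is locally Lipschitz and $\bar\partial s_j$ vanishes almost everywhere outside $\cN$. Each fibre has $O(R)$ points by Lemma~\ref{lem:zeros}, so the Cauchy--Schwarz inequality gives $\|\bar\partial s_j\|_{L^1}\le e^{-cK^5}$. Subtracting the Cauchy transform of $\bar\partial s_j$, we obtain a holomorphic function $\hat s_j$ on $|u|<r$ with $\|s_j-\hat s_j\|_{L^1}\le e^{-cK^5}$. As $|s_j|\le K$ outside $\cN$, the mean value property gives $|\hat s_j|\le CK$ for $|u|\le r/2$. After enlarging $\cN$ and decreasing $c$, we may assume that $|s_j-\hat s_j|\le e^{-cK^5}$ outside $\cN$.

For $|u|\le r/2$, let $W_u(w)$ be the monic polynomial of degree $m$ whose roots have power sums $\hat s_1(u),\dots,\hat s_m(u)$. By Newton's identities, its coefficients are holomorphic in $u$ and its roots have modulus at most $CK$. For $u\notin\cN$, its coefficients are within $e^{-cK^5}$ of those of the polynomial vanishing at the $m$ points over $u$. Since $m<K$, its roots can be matched with these points within $e^{-cK^4}$.

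\emph{Step 3: one sheet is almost a line of real slope.} Call $u\in\Sigma$ \emph{good} if $u\notin\cN$ and the $m$ points over $u$ are $K$-regular. Some vertical segment crossing $\Sigma$ is good in proportion at least $0.85$. The discriminant of $W_u$ has modulus at most $e^{K^3}$ for $|u|\le r/2$, and at least $e^{-5K^3}$ at good points. By Jensen's formula it has $O(K^3)$ zeros within distance $r/20$ of $\Sigma$. For $r_1=cK^{17}$, the good points at distance more than $r_1$ from these zeros fill at least $0.7$ of the segment. Two of them, $u_1$ and $u_2$, are at distance exactly $K^2$.

On $|u-u_1|<r_1$, the polynomial $W_u$ has a holomorphic root $w(u)$. Put $\hat v=v_0+Rw$, so that $|\hat v-v_0|\le CK^{29}$. By Cauchy's inequalities, the slope $\hat v'(u_1)$ is $O(K^{12})$, and $\hat v$ is within $1$ of its tangent on $|u-u_1|\le2K^2$. Since $|\re\hat v|\le K+1$ at $u_1$ and $u_2$, the slope has imaginary part $O(1/K)$. Let $\gamma$ be its real part. Then
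\[\hat v(u_1+t)=\hat v(u_1)+\gamma t+O(K)\qquad(|t|\le2K^2).\]

\emph{Step 4: a test is small.} Put $\xi_a=\kappa_a+\gamma\lambda_a$, $\Gamma=\sqrt{1+\gamma^2}$ and $\varrho=K^2/\Gamma\ge cK^{-10}$. We evaluate all functions at $(u_1+t,\hat v(u_1+t))$ with $|t|\le2\varrho$. The term of index $a$ has modulus at most
\[e^{O(K)+\xi_a\re t},\qquad\text{and}\quad|\xi_at|=O(K^2).\]
When $u_1+t\notin\cN$, the point is within $e^{-cK^4}$ of $\cC$, so $|P|\le e^{-cK^4}$. By the mean value property, this bound holds for all $|t|\le\varrho$.

The numbers $\xi_a$ span an interval of length at least $\Gamma/2$. Let $[\xi^-,\xi^+]$ be the first gap of length at least $\epsilon\Gamma/\sigma$ between them, and let $T$ be the sum of the terms with $\xi_a\le\xi^-$. Then $T$ is a test. On the circle $|t|=\varrho$ we have $\log|T|\le O(K)+\xi^-\re t$ when $\re t\ge0$. When $\re t\le0$, writing $T$ as $P$ minus the other terms gives $\log|T|\le O(K)+\xi^+\re t$. Since $\log|T|$ is subharmonic,
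\[\log|T(u_1,\hat v(u_1))|\le O(K)-\frac{(\xi^+-\xi^-)\varrho}{\pi}\le O(K)-\frac{\epsilon K^2}{\pi\sigma}<-2K.\]
But $(u_1,\hat v(u_1))$ is within $e^{-cK^4}$ of a $K$-regular point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Lemma~\ref{lem:means}, the first assertion and the hypothesis of Lemma~\ref{lem:large} hold with probability at least $0.99$. The expected number of points in the statement which are not $K$-regular is $O^*(\Lambda/K)$.

In each component of $\cU$ containing a $K$-regular point $(0,v)$ with $|v|\le\Lambda$, choose one and form the set $Z$. These sets are disjoint. They consist of admissible points, because a connected set of smooth points lies on a single component of $P=0$. By Lemma~\ref{lem:large}, their number is at most
\[\frac{A_u(\cU)}{Kr^2}+\frac{A_v(\cU\cap\{|\re v|<2R\})}{KrR}+\frac{10}{\operatorname{area}\Sigma}\int_\Sigma n_K(u)\,dA(u),\]
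where $n_K(u)$ counts the admissible points of $\cU$ over $u$ which are not $K$-regular. This quantity has mean $O^*(\Lambda/K)$, and Markov's inequality concludes.
\end{proof}

\section{Algorithms}\label{sec:algo}

\begin{theorem}\label{thm:main}
There is a randomized algorithm which, given $\sigma$ and a nonzero $P\in\ZZ[X_1,\dots,X_n]$ of size at most $\sigma$, computes a list of divisors of $P$ in $\sigma^{O(1)}$ bit operations. With probability at least $1/2$, the list contains up to sign every irreducible multidimensional $G\in\ZZ[X_1,\dots,X_n]$ such that $P=GH$, $G\nmid H$, and $G$ and $H$ have size at most $\sigma$.
\end{theorem}

The last step of the algorithm uses the following result, proved in Appendix~\ref{app:reduce}.

\begin{proposition}\label{prop:reduce}
Let $U/V=U_0/V_0$, where all four polynomials are nonzero and have size at most $\sigma$, and $U_0$ and $V_0$ are coprime. Given $U$, $V$ and $\sigma$, one can compute $(U_0,V_0)$ up to a constant and a monomial in time $\sigma^{O(1)}$, with probability at least $0.99$.
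\end{proposition}

We fix one factorization $P=GH$ as in the theorem and show how to find it. All numerical computations use polynomially many bits of precision, and read only polynomially many bits of the random numbers.

\subsection{Preparing the input}

Let $M=2^{\sigma+4}$ and $\ell(a)=\sum_jM^{j-1}a_j$. We replace each monomial $X^a$ by $X^aY^{\ell(a)}$. This is an automorphism of the Laurent polynomial ring in $X$ and $Y$. When $|a_j|<M/2$ for all $j$, the exponent of $Y$ determines the monomial. This condition will hold for all polynomials whose supports we look for. Since $G$ is multidimensional, $\Delta(G)$ has positive area for some choice of the index $i$. We try all indices.

\begin{lemma}\label{lem:balance}
One can compute polynomially many sums of terms of $P$, one of which is $P'=GH'$, where $H'$ is a sum of terms of $H$, $G\nmid H'$, and in every direction $\Delta(P')$ is at most $4\sigma^3$ times as wide as $\Delta(G)$.
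\end{lemma}

\begin{proof}
Let $\|\cdot\|_G$ be the norm on the plane with unit ball $\Delta(G)-\Delta(G)$. Join two exponents of $H$ when their distance in this norm is at most $1$. The connected components give $H=\sum_jH_j$. The polynomials $GH_j$ have disjoint supports, each of diameter at most $\sigma$.

Choose three exponents of $GH_1$ spanning a triangle of maximal area, and let $\|\cdot\|$ be the maximum norm in the basis formed by two of its sides. By maximality, $\|x\|\le2\|x\|_G$. Also $\|x\|_G\le2\sigma\|x\|$. The algorithm tries all triples of exponents of $P$, so it meets this norm. It then joins two exponents of $P$ when their distance for $\|\cdot\|$ is at most $2\sigma$. Each resulting component is a union of supports of polynomials $GH_j$, and has diameter at most $4\sigma^3$ for $\|\cdot\|_G$. As $G\nmid H$, one of the components has a cofactor not divisible by $G$.
\end{proof}

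We replace $P$ and $H$ by $P'$ and $H'$, and divide each of $P$, $G$ and $H$ by its lowest monomial in $Y$. We are now in the setting of Section~\ref{sec:comp}, and $\Delta(G)$ has width at least $\epsilon$ in every direction. Moreover $G$ does not divide $\theta P=H\theta G+G\theta H$. So $G$ divides no test, and its components are admissible. We draw $z$ and assume the conclusion of Theorem~\ref{thm:components}.

\subsection{Grouping the zeros}

Let $\tilde P(u,v)$ be a Taylor polynomial with Gaussian rational coefficients which approximates $P$ within $e^{-B^2}$ for $|u|\le r+1$ and $|v|\le2\Lambda+1$. We approximate the roots of $\tilde P(0,\cdot)$ and keep those at which all tests exceed $e^{-B}$. By Rouch\'e's theorem and Theorem~\ref{thm:components}, this gives a set $\cZ$ of admissible zeros of $P(0,\cdot)$ in the disc $|v|\le\Lambda$, which includes all those with $|v|\le\Lambda-1$. These zeros are simple and can be refined to any polynomial precision.

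Consider the semialgebraic set
\[\cV=\{|u|\le r,\ |v|\le2\Lambda,\ |\tilde P|\le e^{-B^2/2},\ |\tilde P_v|\ge e^{-B}/2\}\subset\mathbb R^4,\]
with the thresholds replaced by nearby rationals. It contains $\cU$. The second derivatives of $P$ are at most $e^{3\Lambda}$ near $\cV$. So for $(u,v)\in\cV$, the function $P(u,\cdot)$ has a unique zero within $e^{-2B}$ of $v$, and this zero is simple. This defines a continuous map from $\cV$ to the smooth points of $P=0$. Each connected component of $\cV$ is therefore mapped into one irreducible component.

In fixed dimension, one can decide in polynomial time whether two points lie in the same connected component of a semialgebraic set~\cite[Chapters 15 and 16]{BPR06}. We thus partition $\cZ$ into
\begin{equation}\label{eq:N}
N=O^*(\Lambda/K)
\end{equation}
classes, in such a way that the set $\cZ_G$ of zeros of $G$ in $\cZ$ is a union of classes.

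\subsection{Finding the exponents}

Choose $\nu$ uniformly in $(0,\epsilon/2)$, and let $g=\epsilon/(400\sigma^2)$. With probability at least $0.99$, no product of a term of $G$ and a term of $H$ has $|\lambda-\nu|\le g$. We assume this. Write $P=P_0+P_1$ and $H\theta G=\omega_0+\omega_1$, where the index $0$ collects the terms with $\lambda<\nu$. Note that $P_0$ is a test. Define
\begin{equation}\label{eq:Omega}
\Omega=P_0H\theta G-\omega_0P=P_0\omega_1-\omega_0P_1,
\qquad\text{so that}\qquad
\frac{\Omega}{P}=\frac{P_0\theta G-\omega_0G}{G}.
\end{equation}
The polynomial $\Omega$ has integer coefficients and at most $s=O^*(1)$ terms, with degrees in $Y$ between $0$ and $2E$. The last fraction in~\eqref{eq:Omega} is in lowest terms. By Proposition~\ref{prop:reduce}, it is enough to compute $\Omega$.

In the next lemma we write $F(v)$ for $F(0,v)$. Let $\varphi(t)=\exp(gt^2/2\Lambda)$. For $t\in\cZ$, define the entire function
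\[\Psi_t(v)=E\,P_0(t)\,e^{\nu(v-t)}\,\frac{\varphi(t)}{\varphi(v)}\,\frac{P(v)}{v-t}.\]
It can be computed without knowing $G$.

\begin{lemma}\label{lem:formula}
For $|v|\le1$, we have $\bigl|\Omega(v)-\sum_{t\in\cZ_G}\Psi_t(v)\bigr|\le e^{-g\Lambda/9}$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=e^{-\nu t}\Omega(t)/P(t)$. By~\eqref{eq:Omega}, its poles in $|t|\le\Lambda-1$ lie in $\cZ_G$. They are simple, and the residue at $t\in\cZ_G$ is $EP_0(t)e^{-\nu t}$.

By Lemma~\ref{lem:zeros}, some circle $|t|=\rho$ with $\Lambda/2\le\rho\le\Lambda-1$ is at distance at least $c$ from the zeros of $P$. On this circle $|P(t)|\ge e^{-O^*(1)}\max(1,e^x)$, where $x=\re t$. All terms of $P_0\omega_1-\omega_0P_1$ have $\nu+g\le\lambda\le1+\nu-g$. Hence $|\Phi(t)|\le e^{O^*(1)-g|x|}$ on the circle. For $\Lambda/2\le|t|\le\Lambda$,
\begin{equation}\label{eq:window}
e^{-g|x|}|\varphi(t)|=\exp\Bigl(-g|x|+\frac{g(2x^2-|t|^2)}{2\Lambda}\Bigr)\le e^{-g\Lambda/8}.
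\end{equation}
Apply the residue theorem to $\Phi(t)\varphi(t)/(t-v)$ on the circle. This gives the formula, with the sum restricted to $|t|<\rho$ and an error of at most $e^{O^*(1)-g\Lambda/8}$.

At a zero $t$ of $P$ we have $P_0(t)=-P_1(t)$, hence $|P_0(t)e^{-\nu t}|\le2^\sigma e^{-g|x|}$. By~\eqref{eq:window}, the zeros with $\rho<|t|\le\Lambda$ contribute at most $e^{O^*(1)-g\Lambda/8}$ as well.
\end{proof}

The following variant of Prony's method finds the exponents of a sparse element in a space of small dimension.

\begin{lemma}\label{lem:prony}
Let $y_j=\sum_k c_ke_k^j$ be a sum of at most $s$ terms, where $|c_k|\ge1$ and the $e_k$ are distinct integers in $[0,L]$. Suppose we are given $N$ sequences of Gaussian rationals indexed by $0\le j<s(N+1)$, and that some linear combination of them is within $\varepsilon=(32L)^{-s(N+1)}$ of $y_j$ for all these $j$. Then we can compute in polynomial time at most $sN$ integers which include all the $e_k$.
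\end{lemma}

\begin{proof}
Let $d=sN$. Compute a nonzero $\Pi(x)=\sum_{j\le d}\pi_jx^j$ such that $\sum_j\pi_jy'_{j+t}=0$ for each given sequence $y'$ and each $0\le t<s$. These are $d$ equations in $d+1$ unknowns. Normalize so that $\max|\pi_j|=1$. Then
\[\Bigl|\sum_kc_k\Pi(e_k)e_k^t\Bigr|\le(d+1)\varepsilon\qquad(0\le t<s).\]
Combining these inequalities with the coefficients of $\prod_{k'\ne k}(x-e_{k'})$ gives $|\Pi(e_k)|\le(d+1)(L+1)^s\varepsilon<(16L)^{-d}$.

If $x\in[0,L]$ is at distance at least $1/4$ from every root $\alpha$ of $\Pi$, then $|x-\alpha|\ge\max(1,|\alpha|)/(8L)$. As $\Pi$ has Mahler measure at least $2^{-d}$, this implies $|\Pi(x)|\ge(16L)^{-d}$. So each $e_k$ is found by rounding a root of $\Pi$.
\end{proof}

We apply the lemma with $L=2E$ to $y_j=(\theta^j\Omega)(z)=E^j\,\partial_v^j\Omega(0,0)$. The given sequences are the corresponding derivatives of $\sum\Psi_t$, summed over each of the $N$ classes. By Lemma~\ref{lem:formula} and Cauchy's inequalities, the error is at most $j!\,E^je^{-g\Lambda/9}$. This is far below $\varepsilon$, because~\eqref{eq:N} gives
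\begin{equation}\label{eq:budget}
s(N+1)\log(64E\Lambda)=O^*(\Lambda/K),\qquad\text{while}\quad 1/g=O^*(1).
\end{equation}
We obtain a set $S$ of at most $sN$ monomials, of degree between $0$ and $2E$ in $Y$, which contains the support of $\Omega$.

\subsection{Selecting the zeros of the factor}

It remains to identify $\cZ_G$. Let $D=P_0\theta P$. By~\eqref{eq:Omega}, the function $\Omega/D$ equals $1$ on the components of $G$ and $0$ on the other admissible components.

\begin{lemma}\label{lem:space}
One can compute in polynomial time a space $W\subset\QQ^S$ containing $\Omega$ such that, for every $\Theta\in W$, the function $\Theta/D$ is constant on each admissible component.
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $\theta_j=X_j\partial/\partial X_j$ and define
\[\{F,F'\}=\theta_jF\,\theta F'-\theta F\,\theta_jF',\qquad \cL_j(\Theta)=D\{\Theta,P\}-\Theta\{D,P\}.\]
The $n$ vector fields $\{\cdot,P\}$ span the tangent space of $P=0$ wherever $\theta P\neq0$. So if $P$ divides every $\cL_j(\Theta)$, then $\Theta/D$ is constant on each admissible component.

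Put $G^*=P_0\theta G$ and $H^*=P_0\theta H$. Then $\Omega=HG^*-\omega_0P$ and $D=HG^*+GH^*$. The Leibniz rule gives $\cL_j(\Omega)=Pq_j$, where
\[q_j=H^*\{G^*,P\}-G^*\{H^*,P\}-2G^*H^*\{G,H\}-D\{\omega_0,P\}+\omega_0\{D,P\}.\]
This integer polynomial has $O^*(1)$ terms, which are determined by their degrees in $Y$. For each monomial $m\in S$, expand $\cL_j(m)/P$ at $X=(1,\dots,1)$, $Y=e^t$ as a Laurent series in $t$. Its pole has order less than $\sigma$. Take the sequence of the coefficients of $t^k/k!$ for $k\ge0$. A linear combination of these $|S|$ sequences equals $\bigl((\theta^kq_j)(1,\dots,1)\bigr)_k$ exactly. Lemma~\ref{lem:prony} therefore gives a set $S_j$ of polynomial size containing the support of $q_j$.

Let $W$ be the space of all $\Theta\in\QQ^S$ such that $\cL_j(\Theta)\in P\cdot\QQ^{S_j}$ for every $j$.
\end{proof}

\begin{lemma}\label{lem:algebraic}
The hypersurface $G=0$ has at most $3\sigma^2$ components. If $\Theta\in W$ has integer coefficients, the values of $\Theta/D$ on these components are the roots of an irreducible $\mu\in\ZZ[x]$ of logarithmic Mahler measure $O^*(1+\log^+\|\Theta\|_1)$.
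\end{lemma}

\begin{proof}
Let $k$ be the field generated by the $X_j$ with $j\ne i$. The polynomial $G$ is irreducible over $k$. Over $\bar k$ it splits into $m$ conjugate factors, each with polygon $\Delta(G)/m$ up to translation, and it suffices to bound $m$. Let $A$ be the area of this polygon in the integer coordinates.

Consider the curve defined by one factor. Let $\gamma$ be its genus and $h$ its number of places outside the torus. The genus is at most the number of interior lattice points of the polygon, and $h$ is at most the number of boundary lattice points. By Pick's formula, $h+\max(0,2\gamma-2)\le2A+2\le6A$. The terms of $G$ sum to zero on the curve. No proper subsum vanishes, since it would be a multiple of $G$. The theorem of Brownawell and Masser~\cite{BM86} then bounds the degree of the ratio of any two terms by $\binom{\sigma-1}{2}(h+\max(0,2\gamma-2))\le3\sigma^2A$.

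A monomial with exponent $w$ has degree equal to the width of the polygon for the form $\det(w,\cdot)$. If $w$ is a diameter of $\Delta(G)$, this is at least $mA$. Hence $m\le3\sigma^2$.

The components of $G=0$ are conjugate over $\QQ$, so the values of $\Theta/D$ form a full set of conjugates. Let $e=\deg_YG\ge\epsilon E$. The resultant of $G$ and $\Theta-xD$ in $Y$ is a nonzero multiple of $\mu(x)^{e/\deg\mu}$ in $\ZZ[X^{\pm1},x]$. Its $\ell^1$ norm is at most $\|G\|_1^{2E}(\|\Theta\|_1+\|D\|_1)^e$. Comparing Mahler measures gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the reduced echelon basis of $W$ to integer vectors $\Theta_1,\dots,\Theta_d$. The coordinates of $\Omega$ in this basis are at most $\|\Omega\|_1$ in absolute value. Let $\Theta=\sum x_j\Theta_j$, with independent uniform integers $x_j\in[1,2^\Lambda]$. For $t\in\cZ$, compute $\rho_t=(\Theta/D)(0,t)$. Any polynomial precision is available, since $|D(0,t)|\ge e^{-B}$.

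Let $t'\in\cZ\setminus\cZ_G$, and fix a component of $G$. The value of $\Theta/D$ on this component minus $\rho_{t'}$ is a linear form in $\Theta$ which equals $1$ at $\Omega$. So it has modulus at least $1/(d\|\Omega\|_1)$ at some $\Theta_j$. With probability at least $0.99$, all these differences have modulus at least $1$. In that case, for the polynomial $\mu$ of Lemma~\ref{lem:algebraic},
\[\mu(\rho_t)=0\quad(t\in\cZ_G),\qquad|\mu(\rho_t)|\ge1\quad(t\in\cZ\setminus\cZ_G).\]

The set $\cZ_G$ is nonempty, for otherwise Lemma~\ref{lem:formula} and the Vandermonde system below would give $\Omega=0$. We try each $t\in\cZ$. When $t\in\cZ_G$, the algorithm of Kannan, Lenstra and Lov\'asz~\cite{KLL88} recovers $\mu$ from an approximation of $\rho_t$, in time polynomial in the degree and in the logarithm of the height. This determines $\cZ_G$.

Lemma~\ref{lem:formula} now gives approximations of $(\theta^j\Omega)(z)$ for $j<|S|$. We solve the Vandermonde system for the coefficients of $\Omega$ on $S$. The inverse matrix has entries at most $(2E+1)^{|S|}$, so by~\eqref{eq:budget} rounding gives $\Omega$ exactly. Proposition~\ref{prop:reduce}, applied to $\Omega/P$ with $Y=1$, gives $G$. We check each candidate by dividing the original input by it, and stop if the quotient exceeds size $\sigma$.

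Every branch of this computation is stopped at its polynomial time bound. One run outputs at most $\tau=\sigma^{O(1)}$ divisors, and finds any given $G$ with probability at least $1/2$. There are therefore at most $2\tau$ such factors, and $O(\log\tau)$ runs find all of them with probability at least $1/2$.
\end{proof}

\section{Complete factorization}

Repeated factors can be handled when enough divisors are sparse.

\begin{corollary}\label{cor:complete}
Let $P$ be a product of at most $\sigma$ irreducible multidimensional polynomials, and suppose that all its divisors in $\ZZ[X_1,\dots,X_n]$ have size at most $\sigma$. Given $P$ and $\sigma$, its irreducible factors and their multiplicities can be computed in randomized time $\sigma^{O(1)}$.
\end{corollary}

\begin{proof}
Write $P=\pm\prod G_j^{e_j}$ and $P^*=\prod G_j$, and introduce $Y$ and $\theta$ as in Section~\ref{sec:algo}. In lowest terms, $\theta P/P$ has denominator $P^*$ and numerator $\sum e_j(P^*/G_j)\theta G_j$. Both have size $\sigma^{O(1)}$, so Proposition~\ref{prop:reduce} computes $P^*$. Theorem~\ref{thm:main} then gives a list of divisors of $P^*$ containing every $G_j$. The $G_j$ are the nonconstant members of the list which are minimal for divisibility. All exact quotients have size at most $\sigma$, so divisibility and multiplicities are decided by long division.
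\end{proof}

The hypothesis holds in two natural cases. If $P$ is a product of a bounded number of irreducible multidimensional polynomials, then $\sigma$ can be taken polynomial in their sizes. If $P$ is a product of any number of such polynomials with nonnegative coefficients, then $\sigma$ can be taken to be the size of $P$. In the second case the complete factorization is computed in time polynomial in the input alone.

\begin{remark}
The list in Theorem~\ref{thm:main} may contain reducible divisors. One should not expect to filter them out in general. Indeed, $U(X_1)+X_2V(X_1)$ is irreducible over $\QQ$ exactly when $U$ and $V$ are coprime, and deciding this is $\mathsf{coNP}$-hard~\cite{Pla84}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:components} does not depend on the sparsity of any factor. The sparsity of $H$ is what makes $\Omega$ sparse, and we do not know how to do without it. For a univariate polynomial there are no paths along which to join the zeros, so that case also remains open.
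\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:reduce}}\label{app:reduce}

We locate the exponents of $U_0$ and $V_0$ in smaller and smaller intervals, using an approximate rank test for matrices of exponential size.

\begin{lemma}\label{lem:rank}
Let $F_1,\dots,F_t\in\ZZ[X^{\pm1},Y^{\pm1}]$ have size at most $h$, with $t\le h$. Let $\delta$ be a power of two larger than a fixed polynomial in $h$. Consider the space of solutions of $\sum p_jF_j=0$ with $p_j\in\QQ(X)[Y]$ and $\deg_Yp_j<\delta$. There is a randomized test, running in time $(h+\log\delta)^{O(1)}$, which with high probability accepts if this space has dimension at least $\delta$ and rejects if it is zero.
\end{lemma}

\begin{proof}
Let $\eta$ be a power of two between $1/(200t)$ and $1/(100t)$, and put $k=h/\eta$. Substitute for $X$ a uniform point of the unit torus. Let $\mathcal T$ be the matrix of $(p_j)\mapsto\sum p_jF_j$. It has $t\delta$ columns and norm at most $4^h$.

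In the first case, $\dim\ker\mathcal T\ge\delta$. In the second case, some maximal minor is a nonzero integer Laurent polynomial in $X$. By the Cauchy--Binet formula, the sum of the logarithms of the singular values then has nonnegative mean. So on average at most $2\eta t\delta$ singular values are below $2^{-k}$.

Let $f(a)=\sin^k(\pi a/\delta)$ for $0\le a\le\delta$, and $f(a)=0$ elsewhere. Multiply the columns of $\mathcal T$ corresponding to $Y^a$ by $f(a)$, and let $\mathcal G$ be the Gram matrix of the result. We have $f(a)\ge\eta^k$ for all but $2\eta\delta$ exponents. Put $\tau=(\eta/2)^{2k}$. In the first case $\dim\ker\mathcal G\ge\delta$. In the second, $\mathcal G$ has on average at most $4\eta t\delta\le0.04\,\delta$ eigenvalues below $\tau$.

Write $\mathcal G$ in the Fourier basis, indexed by pairs $(j,\xi)$ with $\xi\in\ZZ/\delta\ZZ$. An entry is a linear combination, with coefficients of total modulus at most $4^h$, of sums
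\[\frac1\delta\sum_af(a-e)f(a-e')\exp\bigl(2\pi\sqrt{-1}\,a(\xi-\xi')/\delta\bigr).\]
These are sums of polynomially many geometric series, so they can be approximated efficiently. The function $f(\cdot-e)f(\cdot-e')$ vanishes to order $k$ at the ends of its support, and its $k$-th derivative is at most $(2\pi k/\delta)^k$. Summing by parts $k$ times bounds the entry by $2\cdot4^h(2k/|\xi-\xi'|)^k$, where $|\xi-\xi'|$ is the cyclic distance. With $w=32k/\eta^2$, the entries with $|\xi-\xi'|\ge w$ therefore form a matrix of norm at most $\tau/10$.

Cut $\ZZ/\delta\ZZ$ into arcs whose common length is the least power of two above $w/\eta$, and delete the last $w$ elements of each arc. This removes at most $\eta t\delta\le0.01\,\delta$ rows and columns. What remains is within $\tau/10$ of a block diagonal matrix, with one block of polynomial size per arc. By interlacing and Weyl's inequality, in the first case the blocks have at least $0.99\,\delta$ eigenvalues below $\tau/10$ in total. In the second case they have on average at most $0.04\,\delta$ eigenvalues below $0.9\,\tau$. Sampling polynomially many independent points $X$ and blocks, and approximating the eigenvalues within $\tau/10$, distinguishes the two cases.
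\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Introduce $Y$ as in Section~\ref{sec:algo}, and divide $(U_0,V_0)$ by its lowest monomial. Let $\cE$ be the set of exponents of $Y$ in this pair, and let $d=\max\cE$. We have $|\cE|\le2\sigma$. The solutions of $U'V=V'U$ in $\QQ(X)[Y]^2$ are the pairs $m\cdot(U_0,V_0)$ with $m\in\QQ(X)[Y]$.

A \emph{cell} is an interval $[j\delta,(j+1)\delta)$. For a union $J$ of polynomially many cells, Lemma~\ref{lem:rank} applies to the solutions with exponents in $J$, the $F_j$ being shifts of $U$ and $V$. The test accepts if $J\supset\cE+[0,\delta)$, and it rejects if there is no nonzero solution. We maintain a union $I\supset\cE$ of $O(\sigma^2)$ cells, starting from a single large cell. Each round halves $\delta$ and then prunes $I$ as follows.

Let $I^+$ consist of the cells of $I$ and their right neighbours. Among the right endpoints $j\delta$ of its cells, find the least one for which the test accepts $I^+\cap[0,j\delta)$. Then $d<j\delta<d+2\delta$. The set $J=I^+\cap[0,(j+1)\delta)$ contains $\cE+[0,\delta)$, and every solution with exponents in $J$ has $\deg_Ym<3\delta$.

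For each cell $Q$ of $I$, delete from $J$ the cells within distance $(6\sigma+3)\delta$ of $Q$, and discard $Q$ if the test accepts the remaining set. Suppose that $Q$ contains some $e\in\cE$. Consider the maximal run of $\cE$ around $e$ with gaps at most $3\delta$. The corresponding part of $(U_0,V_0)$, multiplied by any nonzero $m$ as above, is nonzero. It lies in the deleted region and cannot be cancelled by the other runs. So the test rejects and $Q$ is kept. On the other hand, $Q$ is discarded if its distance to $\cE$ exceeds $(6\sigma+6)\delta$. Thus $O(\sigma^2)$ cells remain.

After polynomially many rounds, $\delta$ reaches the threshold of Lemma~\ref{lem:rank} and $I$ has polynomially many elements. Each of them determines a monomial. We solve $U'V=V'U$ over $\QQ$ on these monomials. A nonzero solution of least degree in $Y$ is a constant multiple of $(U_0,V_0)$. Repeating each test makes the total probability of error at most $0.01$.
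\end{proof}

\end{document}
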